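\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Anneal or Round: A Decomposition Technique That Provably Exceeds the Goemans--Williamson Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quadratic unconstrained binary optimization (QUBO) problem that is too large for a quantum annealer must first be reduced to smaller problems. Bass, Henderson, Heath and Dulny compared general-purpose reductions experimentally and found Qbsolv to be the best. Here we give a general-purpose technique with a worst-case guarantee. For any QUBO on $n$ spins, it uses polynomial classical time, one fixed embedding, and at most one call to a device that solves $k$-spin problems to within $1\%$ of their energy range. In expectation it attains at least a fraction $\alpha+c(k/n)^{3/4}$ of the optimal satisfied coupling weight, where $\alpha\approx0.878$ is the Goemans--Williamson ratio and $c>0$ is an absolute constant. The ratio $\alpha$ is the limit of classical polynomial time, and the clamped annealing step of Qbsolv can stall near $1/2$. Combining the best current results for sparse and dense graphs points only to a gain of order $k/n$. We pass that rate by showing that the four-cycles which obstruct compression onto the device also make the problem easier to round classically. The result is asymptotic, and no experiments are reported.
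\end{abstract}

\section{Introduction}\label{sec:intro}

Quantum annealers hold far fewer variables than most applications need, so they are used as sub-processors inside classical algorithms. Bass et al.\ \cite{Bass} benchmarked four such heterogeneous techniques, each of which accepts an arbitrary QUBO. They concluded that performance depends strongly on the size and edge density of the problem graph, that a single embedding should be reused, and that Qbsolv \cite{Booth} gives the best solutions. A benchmark leaves open what a small device can guarantee on every input.

Existing guarantees for decomposition are weak. The divide-and-conquer scheme of \cite{Zhou} guarantees a ratio of $1/2$ for Max-Cut. The recent Decoembedder \cite{Deco} bounds its error by the coupling weight that crosses between blocks, which on a complete graph is nearly all of the weight. With no device at all, Goemans--Williamson (GW) rounding achieves $\alpha\approx0.87856$ \cite{GW}. Exceeding $\alpha$ by a constant is NP-hard under the Unique Games Conjecture \cite{KKMO}, and a 2026 preprint proves this without the conjecture \cite{OpenAI}. Thus $\alpha$ is the baseline that a heterogeneous technique has to beat.

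The strongest relevant results are recent and concern the degree $d$ of the problem graph. Improving on \cite{FKL,HK}, Buhai et al.\ \cite{Buhai} obtain $\alpha+\Omega(1/(d\log d))$ classically, with a matching hardness result up to logarithmic factors. Bender and Krauthgamer \cite{BK} show that a random induced subgraph on $O(n/d)$ vertices preserves the Max-Cut value to any fixed accuracy; see also \cite{He,BW}. One can use the first result on sparse graphs and the second on dense graphs, as in the case split of \cite{CA}. For a device of size $k$ the two cases meet at $d\approx n/k$, giving a gain of about $k/n$. Neither case has room to improve: the first is tight, and a sample much smaller than $n/d$ consists mostly of isolated vertices.

The goal of this work is to pass that rate. We obtain
\[
\alpha+c\,(k/n)^{3/4}
\]
for arbitrary couplings and biases. To our knowledge, a gain that is a power of $k/n$ with exponent below $1$ is new, even when the device is replaced by exhaustive search in time $2^k$. We split instances by how far two-step walks spread, rather than by degree. The two branches adapt known tools, which are credited where they are used. The new ingredient is Proposition~\ref{prop:classical}, which shows that classical rounding gains whenever these walks fail to spread.

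Section~\ref{sec:framework} describes the problem format and the technique. Section~\ref{sec:results} states and proves the guarantee and compares it with other techniques. Section~\ref{sec:conclusion} discusses its implications and limits.

\section{Anneal-or-Round (AR) framework}\label{sec:framework}

\subsection{Optimization Problems}

Given a QUBO in variables $q_1,\dots,q_{n-1}\in\{0,1\}$, substitute $q_i=(1+x_ix_n)/2$ with spins $x\in\{\pm1\}^n$. Up to an additive constant the energy becomes $-\sum_{i<j}A_{ij}x_ix_j$, where $A$ is symmetric with zero diagonal. Write
\[
w_{ij}=|A_{ij}|,\qquad \sigma_{ij}=\sgn A_{ij},\qquad d_i=\sum_jw_{ij},\qquad W=\sum_{i<j}w_{ij}>0 .
\]
Minimizing the energy is the same as maximizing the \emph{satisfied weight}
\[
V(x)=\sum_{i<j}w_{ij}\frac{1+\sigma_{ij}x_ix_j}{2}=\frac W2+\frac{x^{\mathsf T}Ax}{4}.
\]
Its maximum $V^*$ lies between $W/2$ and $W$. Max-Cut is the case in which all signs are negative. Since $V$ is affine in each coordinate, any point of $[-1,1]^n$ can be rounded to spins, one coordinate at a time, without decreasing $V$.

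We first even out the degrees. Scale $A$ so that $W=n/2$. Replace spin $i$ by $n_i=\max(1,\lceil d_i\rceil)$ copies, and couple each copy of $i$ to each copy of $j$ with strength $A_{ij}/(n_in_j)$. There are now between $n$ and $2n$ spins. The value of an assignment to the copies equals the original $V$ evaluated at their averages. Hence the optimum is unchanged, and solutions convert back without loss. Renaming the number of spins, we assume from now on that
\begin{equation}\label{eq:norm}
d_i\le1\ \text{ for all }i,\qquad n/8\le V^*\le n/2 .
\end{equation}

\subsection{Heterogeneous Technique}

\subsubsection{Branch selection}
Let $Q_{il}=\sum_jw_{ij}w_{jl}$ be the weight of two-step paths from $i$ to $l$. For $M\geq1$, call the ordered pair $(i,l)$ \emph{popular} if $Q_{il}\ge1/M$, and define
\[
\Pi(M)=\frac1n\sum_{(i,l)\text{ popular}}Q_{il}.
\]
Set $\lambda=10^{-3}$ and $M=C_0n/k$, where the absolute constant $C_0$ is fixed in Section~\ref{sec:proof}. If $\Pi(M)\le\lambda^3/4$, AR runs the annealing branch. Otherwise it runs the rounding branch.

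\subsubsection{Annealing branch}
\begin{enumerate}
\item Let $U$ be the set of $i$ with $\sum_{l:\,(i,l)\text{ popular}}Q_{il}\le\lambda^2/2$. Obtain $A_U$ from $A$ by zeroing the rows and columns outside $U$.
\item Let $\omega_1,\dots,\omega_R$ be the eigenvalues of $A_U$ that exceed $\lambda$ in absolute value. Take orthogonal eigenvectors $\phi_1,\dots,\phi_R$ of squared length $n$, and put $\phi(i)=(\phi_1(i),\dots,\phi_R(i))$.
\item Draw $i_1,\dots,i_k$ independently and uniformly from $\{1,\dots,n\}$. Define
\[
F(z)=\sum_{s=1}^R\omega_sz_s^2,\qquad z(x)=\frac1n\sum_{i=1}^nx_i\phi(i),\qquad \hat z(y)=\frac1k\sum_{t=1}^ky_t\phi(i_t).
\]
\item Ask the device to maximize $F(\hat z(y))$ over $y\in\{\pm1\}^k$. This is a $k$-spin quadratic problem, so one precomputed clique embedding serves every instance.
\item Find $x\in[-1,1]^n$ minimizing $\|z(x)-\hat z(y)\|$, which is a convex problem. Round $x$ to spins.
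\end{enumerate}

\subsubsection{Rounding branch}
Put $\rho_{ij}=\sigma_{ij}\ip{v_i}{v_j}$. Maximize $\sum_{i<j}w_{ij}(1+\rho_{ij})/2$ over unit vectors $v_i$, subject to the triangle inequalities
\begin{equation}\label{eq:tri}
ss'\ip{v_i}{v_l}\ge s\ip{v_i}{v_j}+s'\ip{v_j}{v_l}-1\qquad(s,s'=\pm1).
\end{equation}
Spins satisfy these constraints, so the optimum $S$ of this semidefinite program is at least $V^*$.

For a standard Gaussian vector $g$, hyperplane rounding $x_i=\sgn\ip g{v_i}$ satisfies edge $ij$ with probability $p(\rho_{ij})$, where $p(\rho)=\frac12+\frac1\pi\arcsin\rho$. By \cite{GW},
\[
\chi(\rho):=p(\rho)-\alpha\frac{1+\rho}{2}\ge0,
\]
with equality only at $\rho=-1$ and at one point $\rho_*\in(0.689,0.69)$.

Call an edge \emph{critical} if $|\rho_{ij}-\rho_*|\le\varepsilon$. The absolute constant $\varepsilon$, and the constant $\gamma$ used below, are fixed in Section~\ref{sec:param}. Let $C_i$ be the set of critical neighbors of $i$, and let $o_i\le1$ be the total weight of its other edges. For $j\in C_i$ define
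\[
u_{ij}=\frac{\sigma_{ij}v_j-\rho_{ij}v_i}{\sqrt{1-\rho_{ij}^2}},\qquad Z_{ij}=\ip g{u_{ij}} .
\]
Thus $u_{ij}$ is a unit vector orthogonal to $v_i$. The branch returns the best outcome of the following roundings.
\begin{enumerate}
\item \emph{Noisy rounding.} Put $\theta_i=\gamma o_i/4$. Apply hyperplane rounding to the vectors $\sqrt{1-\theta_i^2}\,v_i+\theta_ie_i$, where the $e_i$ are orthonormal vectors in new dimensions.
\item \emph{Shifted rounding, for each odd $\ell\le\ln M$.} Put $r=e^{-1/\ell}$ and $\eta=1/(120\sqrt\ell)$. Let $\psi(z)=\E\,\sgn(rz+\sqrt{1-r^2}\,\xi)$ with $\xi$ standard normal. Return
\[
x_i=\sgn\big(\ip g{v_i}+\eta f_i\big),\qquad f_i=\sum_{j\in C_i}w_{ij}\psi(Z_{ij}).
\]
\end{enumerate}

\section{Results}\label{sec:results}

\subsection{Set-up and Evaluation Criteria}

We model the device as follows. Given a quadratic function of $k$ spins, it returns an assignment whose expected gap from the maximum is at most $1\%$ of the difference between the maximum and the minimum. Solution quality is measured by $\E V/V^*$. As usual, we treat eigendecomposition and convex optimization as exact. They can be carried out to any inverse-polynomial accuracy in polynomial time.

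\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every QUBO on $n$ spins and every $1\le k\le n$, AR uses polynomial classical time and at most one device call, and returns $x$ with
\[
\E V(x)\ge\big(\alpha+c\,(k/n)^{3/4}\big)V^*.
\]
\end{theorem}

The theorem follows from one statement about each branch.

\begin{proposition}\label{prop:anneal}
If $M\ge4n/(\lambda^6k)$ and $\Pi(M)\le\lambda^3/4$, the annealing branch achieves $\E V\ge0.94\,V^*$.
\end{proposition}

\begin{proposition}\label{prop:classical}
There is an absolute constant $M_0$ such that, if $M\ge M_0$ and $\Pi(M)>\lambda^3/4$, the rounding branch achieves $\E V\ge\alpha S+M^{-3/4}n$.
\end{proposition}

\subsection{Parameter Selection}\label{sec:param}

For a path $i,j,l$ of two critical edges, put $b_{ijl}=\ip{u_{ji}}{u_{jl}}$. We allow $i=l$, in which case $b_{ijl}=1$. The next lemma fixes $\varepsilon$. Its second part says that the middle vertices of paths with common endpoints all lean in one direction.

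\begin{lemma}\label{lem:geom}
There are constants $0<a_0<a_1$, $0<\tau_0<\tau_1<1$ and $0<\varepsilon\le0.01$ with
\begin{equation}\label{eq:num}
\frac2{a_0}<11-\frac1{11},\qquad \frac{2\tau_0}{a_0}>2.225+\frac1{2.225},
\end{equation}
such that every path $i,j,l$ of two critical edges satisfies the following.
\begin{enumerate}
\item[(a)] $b_{ijl}\ge-a_0$.
\item[(b)] If $b_{ijl}\le a_1$, then $\ip{u_{ij}}{\zeta_{il}}\ge\sqrt{\tau_1}$ for a unit vector $\zeta_{il}$ that depends only on $i$ and $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
a_*=\frac{1-\rho_*}{1+\rho_*},\qquad \tau_*=\frac{\rho_*^3}{1+\rho_*^3}.
\]
From $0.689<\rho_*<0.69$ we get $0.18343<a_*<0.18414$ and $\tau_*>0.24646$. Hence $2/a_*<10.904$ and $2\tau_*/a_*>2.676$, so \eqref{eq:num} holds with $(a_*,\tau_*)$ in place of $(a_0,\tau_0)$.

Write $\rho=\rho_{ij}$, $\rho'=\rho_{jl}$ and $b=b_{ijl}$. Expanding $v_i$ and $v_l$ along $v_j$ gives
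\[
\kappa:=\sigma_{ij}\sigma_{jl}\ip{v_i}{v_l}=\rho\rho'+b\sqrt{(1-\rho^2)(1-\rho'^2)}.
\]
By \eqref{eq:tri}, $\kappa\ge\rho+\rho'-1$. Therefore
\begin{equation}\label{eq:blow}
b\ge-\sqrt{\frac{(1-\rho)(1-\rho')}{(1+\rho)(1+\rho')}},
\end{equation}
and the right side equals $-a_*$ when $\rho=\rho'=\rho_*$.

If $0<\kappa<1$, then $\kappa=|\ip{v_i}{v_l}|$ and $\sigma_{ij}\sigma_{jl}=\sgn\ip{v_i}{v_l}$. The unit vector
\[
\zeta_{il}=\frac{\sigma_{ij}\sigma_{jl}v_l-\kappa v_i}{\sqrt{1-\kappa^2}}
\]
then does not depend on $j$, and
\begin{equation}\label{eq:lean}
\ip{u_{ij}}{\zeta_{il}}=\frac{\rho'-\kappa\rho}{\sqrt{(1-\rho^2)(1-\kappa^2)}}.
\end{equation}
Suppose that $\rho=\rho'=\rho_*$ and $|b|\le a_*$. Then $0<2\rho_*-1\le\kappa\le1-2\rho_*(1-\rho_*)<1$. The expression \eqref{eq:lean} is positive, and its square is
\[
\frac{\rho_*^2}{1-\rho_*^2}\cdot\frac{1-\kappa}{1+\kappa}\ \ge\ \frac{\rho_*^2}{1-\rho_*^2}\cdot\frac{\rho_*(1-\rho_*)}{1-\rho_*+\rho_*^2}=\tau_* .
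\]

Choose $\tau_0<\tau_1<\tau_*$ so that $(a_*,\tau_0)$ still satisfies \eqref{eq:num}. By continuity and compactness there are $a_1>a_*$ and $\varepsilon>0$ such that $0<\kappa<1$ and \eqref{eq:lean} is at least $\sqrt{\tau_1}$ whenever $|b|\le a_1$ and $\rho,\rho'$ are within $\varepsilon$ of $\rho_*$. Choose $a_0\in(a_*,a_1)$ satisfying \eqref{eq:num}. Finally, decrease $\varepsilon$ until it is at most $0.01$ and \eqref{eq:blow} implies (a).
\end{proof}

The function $\chi(\rho)/\sqrt{1+\rho}$ is continuous and positive on $(-1,1]\setminus\{\rho_*\}$, and tends to $\sqrt2/\pi$ at $-1$. We can therefore fix $\gamma\in(0,\varepsilon]$ with
\begin{equation}\label{eq:slack}
\chi(\rho)\ge\gamma\sqrt{1+\rho}\qquad\text{whenever }|\rho-\rho_*|\ge\varepsilon/2 .
\end{equation}

\subsection{Performance of the Annealing Branch}

Bounding the number of large eigenvalues by collisions of walks follows \cite{ABS}. Comparing the full and sampled problems through convex sets in the leading eigenspace follows He \cite{He}, and the sampling estimate is of the kind used in \cite{RV,BK}. We send the truncated couplings to the device rather than an induced subgraph, which would be almost empty in the regime of interest.

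\begin{proof}[Proof of Proposition~\ref{prop:anneal}]
\emph{Few eigenvalues are retained.} Let $P$ be the coordinate projection onto $U$. Write $PA^2P=B_1+B_2$, where $B_1$ holds the entries at popular pairs and $B_2$ holds the others. Both matrices are symmetric, and $|(A^2)_{il}|\le Q_{il}$. The absolute row sums of $B_1$ are at most $\lambda^2/2$, so $\|B_1\|\le\lambda^2/2$. Also
\[
\|B_2\|_F^2\le\frac1M\sum_{i,l}Q_{il}\le\frac nM .
\]
Since $A_U^2\preceq PA^2P\preceq B_2+(\lambda^2/2)I$, the matrix $B_2$ has at least $R$ eigenvalues above $\lambda^2/2$. Thus
\[
R\le\frac{4n}{\lambda^4M}\le\lambda^2k .
\]

\emph{Truncation loses little.} At most $2\Pi(M)n/\lambda^2\le\lambda n/2$ spins lie outside $U$. For $x\in[-1,1]^n$, removing them changes $x^{\mathsf T}Ax$ by at most $\lambda n$. Discarding the small eigenvalues changes it by at most another $\lambda n$. Hence
\begin{equation}\label{eq:trunc}
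\big|x^{\mathsf T}Ax/n-F(z(x))\big|\le2\lambda .
\end{equation}
We also have $\|z(x)\|\le1$ by Bessel's inequality, and $|\omega_s|\le1$ by \eqref{eq:norm}.

\emph{Every device output can be lifted.} The convex set $\{z(x):x\in[-1,1]^n\}$ has support function $\xi\mapsto\frac1n\sum_i|\ip\xi{\phi(i)}|$. So, for every $y$, the distance from $\hat z(y)$ to this set is at most
\[
\Xi=\max_{\|\xi\|\le1}\Big(\frac1k\sum_{t=1}^k|\ip\xi{\phi(i_t)}|-\frac1n\sum_{i=1}^n|\ip\xi{\phi(i)}|\Big)\ge0 .
\]
We use the contraction inequality \cite[(4.20)]{LT}. It states that, for a bounded set $T\subset\mathbb R^k$, a convex nondecreasing function $\Psi$ and independent random signs $\epsilon_t$,
\[
\E\,\Psi\Big(\sup_{a\in T}\sum_t\epsilon_t|a_t|\Big)\le\E\,\Psi\Big(\sup_{a\in T}\sum_t\epsilon_ta_t\Big).
\]
Take $\Psi(s)=\max(s,0)^2$. Symmetrization followed by contraction gives
\[
\E\,\Xi^2\le\frac4{k^2}\,\E\Big(\max_{\|\xi\|\le1}\sum_t\epsilon_t|\ip\xi{\phi(i_t)}|\Big)^2
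\le\frac4{k^2}\,\E\Big\|\sum_t\epsilon_t\phi(i_t)\Big\|^2=\frac{4R}k\le4\lambda^2 .
\]
The point $x$ found in step 5 satisfies $|F(z(x))-F(\hat z(y))|\le\Xi(2+\Xi)$. The expectation of this bound is at most $4\lambda+4\lambda^2$.

\emph{The device problem has a good solution.} Let $x^*$ be optimal and put $y^*_t=x^*_{i_t}$. Then $\hat z(y^*)$ has mean $z(x^*)$ and total variance at most $R/k$. Therefore
\[
\E F(\hat z(y^*))\ge F(z(x^*))-\lambda^2 .
\]
For every $y$ we have $|F(\hat z(y))|\le(1+\Xi)^2$. The expected error of the device is thus at most $0.02(1+2\lambda)^2$.

Adding these errors and applying \eqref{eq:trunc} to both $x$ and $x^*$ gives
\[
\frac{x^{*\mathsf T}Ax^*-\E\,x^{\mathsf T}Ax}{n}\le4\lambda+(4\lambda+4\lambda^2)+\lambda^2+0.02(1+2\lambda)^2<0.03 .
\]
Hence $V^*-\E V\le0.0075\,n\le0.06\,V^*$.
\end{proof}

\subsection{Performance of the Individual Roundings}

Perturbing the vectors before rounding is an idea from \cite{Zwick,Ahn}. Correcting spins near the hyperplane, and analyzing the correction through the power series of the arcsine, comes from \cite{FKL,HK}; a gain of order $1/(d\log d)$ was first obtained in \cite{Buhai}. We need a bound for each odd moment separately, so we give full proofs.

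\begin{lemma}\label{lem:noise}
Noisy rounding achieves $\E V\ge\alpha S+\frac{\gamma^2}{32}\sum_io_i^2$.
\end{lemma}

\begin{proof}
Fix an edge and let $\theta=\max(\theta_i,\theta_j)$. Its correlation $\rho$ becomes $\rho'=q\rho$, where $1-\theta^2\le q\le1-\theta^2/2$. Hence $|\rho'-\rho|\le\theta^2\le\varepsilon/2$ and $1+\rho'\ge\theta^2/2$. The edge is satisfied with probability
\[
p(\rho')\ge\alpha\frac{1+\rho}2-\frac{\theta_i^2+\theta_j^2}{2}+\chi(\rho').
\]
If the edge is not critical, \eqref{eq:slack} gives $\chi(\rho')\ge\gamma\theta/\sqrt2\ge\gamma(\theta_i+\theta_j)/4$. Summing over edges and using $d_i\le1$, the gain over $\alpha S$ is at least
\[
\sum_i\Big(\frac{\gamma o_i\theta_i}4-\frac{\theta_i^2}2\Big)=\frac{\gamma^2}{32}\sum_io_i^2 .\qedhere
\]
\end{proof}

For a positive integer $m$, define
\[
P_m(i)=\sum_{j,j'\in C_i}w_{ij}w_{ij'}\ip{u_{ij}}{u_{ij'}}^m=\Big\|\sum_{j\in C_i}w_{ij}u_{ij}^{\otimes m}\Big\|^2\ge0 .
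\]

\begin{lemma}\label{lem:shift}
Shifted rounding with odd parameter $\ell$ achieves
\[
\E V\ge\alpha S+\frac1{10^4\ell^2}\sum_iP_\ell(i)-\frac1{25}\sum_io_i^2 .
\]
\end{lemma}

\begin{proof}
\emph{Moments of the shift.} Let $h_i=\sum_{j\in C_i}w_{ij}\sgn Z_{ij}$ and $H_i=\E[f_ih_i]$. Write $\arcsin s=\sum_{m\text{ odd}}c_ms^m$. Since $c_{2j+1}=\binom{2j}{j}4^{-j}/(2j+1)$, we have $c_m\ge m^{-3/2}/\sqrt2$. The arcsine formula for Gaussian signs gives
\begin{equation}\label{eq:H}
H_i=\frac2\pi\sum_{m\text{ odd}}c_mr^mP_m(i)\ge\frac{P_\ell(i)}{7\ell^{3/2}} .
\end{equation}
The function $f_i$ is obtained from $h_i$ by Gaussian smoothing, which multiplies the Hermite component $h_i^{(m)}$ by $r^m$. Thus $H_i=\sum_mr^m\|h_i^{(m)}\|_2^2$. Using $mr^m\le\ell/e$, we get
\[
\E f_i^2=\sum_mr^{2m}\|h_i^{(m)}\|_2^2\le H_i,\qquad
\E\|\nabla f_i\|^2=\sum_mmr^{2m}\|h_i^{(m)}\|_2^2\le\frac\ell eH_i .
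\]

Put $t_i=\eta f_i$ and $\beta_i=8\sqrt\ell\,\eta^2H_i$. Then $|t_i|\le\eta\le1/120$, $\E t_i^2\le\beta_i$, and $t_i$ does not depend on the component of $g$ along $v_i$.

For $j\in C_i$, let $t_{ij}^*$ be the maximum of $|t_i|$ as $Z_{ij}$ ranges over $[-1,1]$, with the orthogonal components of $g$ held fixed. It depends only on the part of $g$ orthogonal to both $v_i$ and $v_j$. Any smooth function $f$ on $[-1,1]$ satisfies $\max f^2\le\frac12\int f^2+2\int|ff'|$, and the normal density exceeds $0.24$ on this interval. By Cauchy--Schwarz,
\begin{equation}\label{eq:env}
\E(t_{ij}^*)^2\le\frac{\eta^2}{0.24}\Big(\frac12+2\sqrt{\ell/e}\Big)H_i\le\beta_i .
\end{equation}

\emph{Critical edges.} Fix a critical edge and put $\rho=\rho_{ij}\in(0,0.7)$. Define
\begin{gather*}
X=\ip g{v_i},\qquad Y=\sigma_{ij}\ip g{v_j}=\rho X+\sqrt{1-\rho^2}\,Z_{ij},\\
D=\sgn(X+t_i)-\sgn X,\qquad D'=\sgn(Y+\sigma_{ij}t_j)-\sgn Y .
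\end{gather*}
The edge is satisfied with probability
\begin{equation}\label{eq:edge}
p(\rho)+\tfrac12\E\big[D\sgn Y+D'\sgn X+DD'\big].
\end{equation}

Condition on the part of $g$ orthogonal to $v_i$, which fixes $t_i$ and $Z_{ij}$. The conditional mean of $D$ is $\operatorname{erf}(t_i/\sqrt2)$, which is within $t_i^2/10$ of $\sqrt{2/\pi}\,t_i$. The conditional mean of $|D|$ is at most $\sqrt{2/\pi}\,|t_i|$.

If $D\ne0$ and $\sgn Y\ne\sgn Z_{ij}$, then $|Z_{ij}|\le|X|\le|t_i|$, because $\rho\le\sqrt{1-\rho^2}$. The event $|Z_{ij}|\le|t_i|$ implies $|Z_{ij}|\le1$, and hence $|t_i|\le t_{ij}^*$. Since $t^*_{ij}$ is independent of $Z_{ij}$,
\[
\E\big[|D|\,|\sgn Y-\sgn Z_{ij}|\big]\le2\sqrt{\tfrac2\pi}\;\E\big[t_{ij}^*\mathbf 1\{|Z_{ij}|\le t_{ij}^*\}\big]\le\frac4\pi\beta_i .
\]
It follows that
\[
\E[D\sgn Y]\ge\sqrt{2/\pi}\,\E[t_i\sgn Z_{ij}]-1.4\,\beta_i .
\]
The same bound holds for $\E[D'\sgn X]$ with $i$ and $j$ exchanged.

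If $DD'\ne0$, then $|X|\le|t_i|\le\eta$ and $|Y|\le|t_j|\le\eta$. This forces $|Z_{ij}|,|Z_{ji}|\le1$, so $|X|\le t_{ij}^*$ and $|Y|\le t_{ji}^*$. The pair $(X,Y)$ is independent of $(t_{ij}^*,t_{ji}^*)$ and has density at most $1/(2\pi\sqrt{1-\rho^2})<0.225$. Therefore
\[
\E|DD'|\le16\cdot0.225\;\E[t_{ij}^*t_{ji}^*]\le1.8(\beta_i+\beta_j).
\]
So \eqref{eq:edge} is at least
\[
p(\rho)+\frac1{\sqrt{2\pi}}\E\big[t_i\sgn Z_{ij}+t_j\sgn Z_{ji}\big]-2(\beta_i+\beta_j).
\]

\emph{Other edges.} The shift changes spin $i$ with probability at most $\E|t_i|/\sqrt{2\pi}\le0.4\sqrt{\beta_i}$. The total loss on noncritical edges is therefore at most
\[
\sum_i0.4\,o_i\sqrt{\beta_i}\le\sum_i\Big(\beta_i+\frac{o_i^2}{25}\Big).
\]

Summing over all edges, and using $\sum_{j\in C_i}w_{ij}\E[t_i\sgn Z_{ij}]=\eta H_i$, we obtain
\[
\E V\ge\alpha S+\sum_i\Big(\frac{\eta H_i}{\sqrt{2\pi}}-3\beta_i-\frac{o_i^2}{25}\Big).
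\]
By the choice of $\eta$ we have $3\beta_i=\eta H_i/5$. The first two terms in the sum thus contribute at least $\eta H_i/6$, and \eqref{eq:H} completes the proof.
\end{proof}

\subsection{Performance of AR}\label{sec:proof}

The argument for Proposition~\ref{prop:classical} has two halves. If no rounding gains, then the numbers $b_{ijl}$ have very small odd moments. They are at least $-a_0$, so they can rarely be much above $a_0$. On the other hand, a popular pair is joined by many light paths, and Lemma~\ref{lem:geom}(b) turns the resulting four-cycles into values of $b$ above $\tau_0$. Gains from correlated neighbors have been used before for low-dimensional vector solutions \cite{Woodruff}. Here the correlation is forced by the graph, in any dimension.

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
Put $\delta=M^{-3/4}$ and $\Lambda=\ln(1/\delta)$. Suppose that every rounding in the branch has expected value below $\alpha S+\delta n$. We show that $\Pi(M)=o(1)$ as $M\to\infty$. All $O(\cdot)$ and $o(\cdot)$ bounds below are uniform over instances, so this proves the proposition.

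\emph{Step 1: odd moments.} Give each ordered path $i,j,l$ the mass $w_{ij}w_{jl}/n$. The total mass is at most $1$. Let $\mu$ be the distribution of $b_{ijl}$ under this mass, restricted to paths of two critical edges. By Lemma~\ref{lem:geom}(a), $\mu$ is supported on $[-a_0,1]$. Lemmas~\ref{lem:noise} and~\ref{lem:shift} give
\begin{equation}\label{eq:mom}
\frac1n\sum_io_i^2=O(\delta),\qquad
0\le\int b^\ell\,d\mu=\frac1n\sum_jP_\ell(j)=O(\ell^2\delta)
\end{equation}
for every odd $\ell\le\ln M$.

\emph{Step 2: tails.} Let $\ell$ be the least odd integer with $a_0^\ell\le\delta$. For large $M$ we have $\ell\le\ln M$, so
\begin{equation}\label{eq:atom}
\mu(\{1\})\le\int b^\ell\,d\mu+a_0^\ell=O(\Lambda^2\delta).
\end{equation}

Next let $L$ be the largest odd integer with $11^L\le1/\delta$, and let $T_L$ be the Chebyshev polynomial of degree $L$. The odd polynomial $T_L(b/a_0)$ is at least $-1$ on $[-a_0,a_0]$, and is positive and increasing for $b\ge a_0$. Its coefficients alternate in sign, so their absolute values sum to
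\[
\big|T_L(\sqrt{-1}/a_0)\big|=\frac{z^L-z^{-L}}2,\qquad\text{where } z>1,\quad z-\frac1z=\frac2{a_0}.
\]
By \eqref{eq:num}, this sum is at most $11^L$. Hence \eqref{eq:mom} gives $\int T_L(b/a_0)\,d\mu=O(L^2)$. For every $s>a_0$ it follows that
\[
\mu([s,1])\le\frac{O(L^2)}{T_L(s/a_0)} .
\]
The denominator grows exponentially in $L$, so
\begin{equation}\label{eq:tail1}
\mu([a_1,1])=o(1).
\end{equation}
By \eqref{eq:num}, $T_L(\tau_0/a_0)\ge2.225^L/2$. Since $2.225^3>11$ and $11^L>1/(121\delta)$, we obtain
\begin{equation}\label{eq:tail2}
\mu([\tau_0,1])=O(\Lambda^2\delta^{\nu}),\qquad \nu=\frac{\ln2.225}{\ln11}>\frac13 .
\end{equation}

\emph{Step 3: almost all paths are good.} Put $w_0=\delta\Lambda^3$. Call a path $i,j,l$ \emph{good} if both of its edges are critical and have weight at most $w_0$, and $b_{ijl}\le a_1$.

By \eqref{eq:mom} and Cauchy--Schwarz, noncritical edges have total weight $O(\sqrt\delta\,n)$. Paths with $i=l$ have $b_{ijl}=1$, so
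\[
\sum_j\sum_{i\in C_j}w_{ij}^2\le n\,\mu(\{1\}).
\]
By \eqref{eq:atom}, critical edges heavier than $w_0$ therefore have total weight $O(n/\Lambda)$. Since all degrees are at most $1$, the paths that use an edge of either kind have mass $o(1)$. By \eqref{eq:tail1}, so do the remaining paths with $b_{ijl}>a_1$.

Let $J_{il}$ be the set of $j$ for which $i,j,l$ is good, and let $G_{il}=\sum_{j\in J_{il}}w_{ij}w_{jl}\le Q_{il}$. We have shown that
\begin{equation}\label{eq:bad}
\frac1n\sum_{i,l}(Q_{il}-G_{il})=o(1).
\end{equation}

\emph{Step 4: good four-cycles are rare.} Fix $(i,l)$ with $G_{il}>0$. Draw $j$ and $j'$ independently from $J_{il}$ with probabilities $w_{ij}w_{jl}/G_{il}$. By Lemma~\ref{lem:geom}(b),
\[
\E\ip{u_{ij}}{u_{ij'}}=\|\E\,u_{ij}\|^2\ge\ip{\E\,u_{ij}}{\zeta_{il}}^2\ge\tau_1 .
\]
Inner products of unit vectors are at most $1$, so $b_{jij'}=\ip{u_{ij}}{u_{ij'}}\ge\tau_0$ with probability at least $\tau_1-\tau_0$. In other words,
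\[
(\tau_1-\tau_0)\,G_{il}^2\le\sum_{j,j'\in J_{il}}w_{ij}w_{ij'}\,w_{jl}w_{j'l}\,\mathbf 1\{b_{jij'}\ge\tau_0\}.
\]
Bound $w_{j'l}$ by $w_0$, sum over $l$ using $\sum_lw_{jl}\le1$, and then sum over $i$. With \eqref{eq:tail2} this gives
\begin{equation}\label{eq:c4}
\frac1n\sum_{i,l}G_{il}^2\le\frac{w_0\,\mu([\tau_0,1])}{\tau_1-\tau_0}=O(\Lambda^5\delta^{1+\nu}).
\end{equation}

\emph{Step 5: popular pairs.} Let $(i,l)$ be popular. If $G_{il}\ge Q_{il}/2$, then $Q_{il}\le MQ_{il}^2\le4MG_{il}^2$. Otherwise $Q_{il}\le2(Q_{il}-G_{il})$. Since $M=\delta^{-4/3}$, equations \eqref{eq:bad} and \eqref{eq:c4} give
\[
\Pi(M)\le O(\Lambda^5\delta^{\nu-1/3})+o(1)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C_0=\max(M_0,4\lambda^{-6})$, so that both propositions apply. The annealing branch gives a ratio of at least $0.94$. In the rounding branch, $S\ge V^*$ and $n\ge2V^*$ give a ratio of at least $\alpha+2M^{-3/4}$. Normalization at most doubles the number of spins, so $M\le2C_0n/k$ in terms of the original $n$. The theorem follows with $c=2(2C_0)^{-3/4}$, which is less than $0.94-\alpha$. There are $O(\log n)$ roundings, and every other classical step takes polynomial time.
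\end{proof}

\subsection{Comparison with Other Techniques}

The annealing step of Qbsolv optimizes up to $k$ variables while the others are clamped. Even with an exact device, that step can stall far below $\alpha$. Let $n\ge4$ be even and $k\le n/2$. Take orthogonal vectors $x,x'\in\{\pm1\}^n$ and set
\[
A_{ij}=x_i'x_j'+\beta x_ix_j\quad(i\ne j),\qquad \beta=\frac k{n-k}.
\]
Flipping $t\le k$ spins of $x$ changes the quadratic form by at most $4t^2-4\beta t(n-t)\le0$, so no clamped sub-QUBO improves $x$. Yet $x'$ satisfies every coupling, and
\[
\frac{V(x)}{V^*}=\frac{(1+\beta)(n-2)}{2(n-1-\beta)}\le\frac n{2(n-k)} .
\]
This concerns the annealing step only. Qbsolv also uses classical tabu search and random starting points, which may avoid this trap. Running Qbsolv alongside AR and keeping the better answer retains Theorem~\ref{thm:main} and never gives a worse solution than Qbsolv alone.

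\begin{table}[h]
\centering
\begin{tabular}{|l|c|}
\hline
\textbf{Technique} & \textbf{Worst-case ratio}\\
\hline
Local optimum of the clamped step ($k\le n/2$) & at most $n/(2(n-k))$\\
GW rounding, no device \cite{GW} & $\alpha$\\
Degree split from \cite{Buhai,BK} (regular Max-Cut) & $\alpha+\tilde\Omega(k/n)$\\
AR (every QUBO) & $\alpha+\Omega\big((k/n)^{3/4}\big)$\\
\hline
\end{tabular}
\caption{Guarantees with a device of $k$ spins. The notation $\tilde\Omega$ hides logarithmic factors in $n/k$.}
\label{tab:compare}
\end{table}

The last two rows of Table~\ref{tab:compare} differ on graphs of intermediate degree. If $d=(n/k)^{0.9}$, an induced sample of $k$ vertices is almost empty, and the optimal degree-based gain is about $1/d$. AR gains $\Omega(d^{-5/6})$ on the same graphs.

\section{Conclusion and Future Work}\label{sec:conclusion}

A device of the assumed accuracy that holds any fixed fraction of the variables is enough to exceed the GW ratio on every QUBO. The gain is at least a constant times the $3/4$ power of that fraction. Replacing the device by exhaustive search gives the same ratio classically in time $2^k\operatorname{poly}(n)$.

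\textit{Graph structure.} The experiments of \cite{Bass} identified size and edge density as the main predictors of performance. For worst-case guarantees, the spread of two-step walks gives a better criterion than degree. When the walks spread, the problem can be compressed onto the device. When they do not, classical rounding improves.

\textit{Embeddings and information propagation.} AR uses one fixed embedding, as \cite{Bass} recommends, but it needs no iteration. Information about the full problem reaches the device through the leading eigenvectors and returns through one convex projection.

\textit{Limitations.} The constant $c$ is extremely small, so the theorem gives no measurable gain at present device sizes and does not overturn the empirical ranking in \cite{Bass}. The accuracy of the device is an assumption, and we do not show that physical annealers achieve it. A good ratio for satisfied weight also does not ensure feasibility when constraints are encoded as penalties.

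\textit{Further improvements.} We do not know the best exponent, or whether a gain of $(k/n)^{o(1)}$ is possible. The proof uses only two-step walks and triangle inequalities, so longer walks and stronger relaxations are natural next steps. The annealing branch is simple to implement and could be tested as a warm start for Qbsolv.

\end{document}
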